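\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\sg}{\sigma}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Short and Maximal Character Sums]{The Sharp Bound for Short Character Sums in Terms of the Maximal Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be an odd primitive character modulo $q$ of order $g$, and let $m(\chi)\sqrt q$ be the largest absolute value of its partial sums. We prove that
$$\sum_{n\le t}\chi(n)\ll t\left(\frac{m(\chi)}{\log t}\right)^{1-\frac g\pi\sin\frac\pi g}\qquad(t\ge2),$$
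and that this is best possible up to an absolute constant, simultaneously in $g$, in $t$ and in the bound imposed on $m(\chi)$. This is the optimal form of a theorem of Mangerel, and it gives cancellation in sums too short to be reached by any zero-free region alone. We also show that nothing of the kind holds for even characters, and we bound from both sides the further saving that occurs when $t$ exceeds a large power of $\log q$.
\end{abstract}
\maketitle

\section{Introduction and Main Results}
Let $\chi$ be a primitive Dirichlet character modulo $q>1$, and put
$$S(t,\chi):=\sum_{n\le t}\chi(n),\qquad m(\chi):=\frac1{\sqrt q}\max_{1\le t\le q}|S(t,\chi)|.$$
Two classical problems are attached to these quantities. One is to obtain $S(t,\chi)=o(t)$ for $t$ as small as possible; Burgess did so for $t>q^{1/4+\e}$ when $q$ is cube-free. The other is to sharpen the P\'olya--Vinogradov inequality $m(\chi)\ll\log q$. In this paper we determine how much a bound in the second problem yields in the first.

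Implications of this type were found by Bober and Goldmakher \cite{BoGo} and by Fromm and Goldmakher \cite{FrGo}. Mangerel \cite[Theorem 1.1]{Man} proved one that involves a single character. Suppose that $\chi$ is odd, of order $g$, and that $m(\chi)\le(\log q)/a(q)$ for a suitably regular function $a$ tending to infinity. He showed that\footnote{We write $\log_k$ for the $k$-fold iterated logarithm.}
\begin{equation}\label{MAN}
S(t,\chi)\ll_g t\left(\frac{\log_2a(t)}{\log a(t)}\right)^{1/(19g^2)}\quad\text{for }t>\exp\left(\frac{\log q}{a(q)^{1/6}}\right).
\end{equation}
Granville and Mangerel \cite{GrMa} later characterized the failure of $m(\chi)=o(\log q)$, and the failure of cancellation at $t=q^\e$, in terms of large $L$-values on the $1$-line. Characters of large order are treated in \cite{Man2,MaYo}.

A recent preprint of OpenAI \cite{OAI} proves that no Dirichlet $L$-function vanishes in $\Re s>7/8$. A fixed zero-free half-plane can replace the Generalized Riemann Hypothesis (GRH) in the arguments of Montgomery and Vaughan \cite{MV} and of Granville and Soundararajan \cite{GSLarge}. These then give $m(\chi)\ll\log_2q$, and $S(t,\chi)=o(t)$ as $\log t/\log_2q\to\infty$. So the qualitative content of \eqref{MAN} no longer needs a hypothesis. For $t\le(\log q)^A$, on the other hand, some characters show no cancellation \cite{GSLarge}, and a hypothesis is indispensable. Our first theorem applies at every scale. Throughout, we set
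$$\kappa_g:=\frac g\pi\sin\frac\pi g,\qquad\delta_g:=1-\kappa_g,$$
so that $\delta_g\le\delta_2=1-2/\pi$ and $\delta_g\asymp g^{-2}$.

\begin{thm}\label{MAIN}
Let $\chi$ be an odd primitive character of order $g$. Then for all $t\ge2$,
$$S(t,\chi)\ll t\left(\frac{m(\chi)}{\log t}\right)^{\delta_g},$$
where the implied constant is absolute.
\end{thm}

In the range of \eqref{MAN} this saves $a(q)^{5\delta_g/6}$ in place of a small power of $\log a(q)$. Moreover, cancellation begins as soon as $\log t$ is a large multiple of $(\log q)/a(q)$. In particular, we have the following.

\begin{cor}\label{QUAL}
Fix $g$ and $\e>0$. If $\chi$ runs over odd primitive characters of order $g$ with $m(\chi)=o(\log_2q)$, then $S(t,\chi)=o(t)$ uniformly for $t>(\log q)^\e$.
\end{cor}

Most of our work goes into showing that Theorem \ref{MAIN} cannot be improved. Let $\Delta_g^{\pm}(B,t)$ be the supremum of $|S(t,\chi)|/t$ over the primitive characters of order $g$ with $\chi(-1)=\pm1$ and $m(\chi)\le B$. Recall that an odd character has even order.

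\begin{thm}\label{SHARP}
There is an absolute constant $B_0$ such that for all $B,t\ge B_0$,
\begin{align*}
\Delta^-_g(B,t)&\asymp\min\left\{1,\left(\frac B{\log t}\right)^{\delta_g}\right\}&&\text{for every even }g\ge2,\\
\Delta^+_g(B,t)&=\lfloor t\rfloor/t&&\text{for every }g\ge2.
\end{align*}
The implied constants are absolute.
\end{thm}

Thus, as $g$, $B$ and $t$ vary, the bound $m(\chi)\le B$ forces $S(t,\chi)=o(t)$ for odd characters of order $g$ \emph{if and only if}
$$\frac1{g^2}\log\left(\frac{\log t}B\right)\to\infty,$$
while for even characters it never does.

The suprema above are taken over all conductors. If the size of the conductor is prescribed as well, there is a further saving once $t$ passes a large power of $\log q$. It multiplies the saving in Theorem \ref{MAIN}, with no loss in the exponent $\delta_g$.

\begin{thm}\label{HYB}
Let $1/2\le\theta<1$ and $\e>0$. Let $\chi$ be an odd primitive character modulo $q\ge16$ of order $g$, such that $L(s,\chi)\ne0$ for $\Re s>\theta$. Then for $2\le t\le q$,
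$$S(t,\chi)\ll_{\theta,\e}t\left(\frac{m(\chi)}{\log t}\right)^{\delta_g}u^{-(1-\theta-\e)u},\qquad u:=\max\left\{1,\frac{\log t}{\log_2q}\right\}.$$
\end{thm}

By \cite{OAI} one may take $\theta=7/8$ for every $\chi$. None of our proofs uses that preprint. In the other direction we prove the following, which implies the lower bounds in Theorem \ref{SHARP}.

\begin{thm}\label{LOW}
There is an absolute constant $C$ with the following property. Let $0<\e\le1$, $g\ge2$, $Q\ge Q_0(g,\e)$ and $t_0(\e)\le t\le\exp(\sqrt{\log Q})$. Put $u:=\max\{1,\log t/\log_2Q\}$.

\noindent a) If $g$ is even and $1\le B\le\log t$, then there is an odd primitive character $\chi$ of order $g$, with conductor in $[Q,2Q]$, such that
$$m(\chi)\le CB\quad\text{and}\quad|S(t,\chi)|\gg_\e t\left(\frac B{\log t}\right)^{\delta_g}u^{-(1+\e)u}.$$
b) There is an even primitive character $\chi$ of order $g$, with conductor in $[Q,2Q]$, such that $\chi(n)=1$ for $1\le n\le\log Q/\log_2Q$, and
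$$m(\chi)\le C\quad\text{and}\quad|S(t,\chi)|\gg_\e t\,u^{-(1+\e)u}.$$
\end{thm}

\begin{rem}
The restrictions to odd parity and to bounded order are discussed in \cite{Man} as limitations of the method. For Corollary \ref{QUAL} both are necessary. To see this, take $t=\log Q$ in part b), and take $t=\log Q$ and $B=(\log t)/g$ in part a), with $g\to\infty$ slowly.
\end{rem}

\begin{rem}
By part a), Theorem \ref{MAIN} is sharp for conductors of any large prescribed size throughout $t_0\le t\le(\log q)^A$, for each fixed $A$. For larger $t$ we do not determine the constant in the exponent of $u^{-u}$. Our bounds place it between $1-\theta$ and $1$, which leaves a gap even on GRH.
\end{rem}

\subsection{Strategy of Proof}
The proof of Theorem \ref{MAIN} is short. For odd $\chi$, the Fourier expansion of $S(\alpha q,\chi)$ gives $L(1+\sg,\chi)\ll m(\chi)$ for \emph{every} $0<\sg\le1$. Taking $\sg=|v|$, we control the primes $p\le e^{1/|v|}$ in the Euler product at height $v$. Beyond this point $p^{iv}$ rotates, and a $g$th root of unity has average correlation at most $\kappa_g$ with it. Hal\'asz's theorem then applies with no logarithmic loss. Averaging over primes in this way is an idea of Hall and Tenenbaum \cite{HaT}. The same number $\delta_g$ occurs, for odd $g$, in the work of Granville and Soundararajan \cite{GSPret}.

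For Theorem \ref{LOW} we let $f(p)$ be the $g$th root of unity nearest to $p^{i/B}$. Such functions are familiar extremal examples; see \cite{HaT,GHS,GrMa,KlMa}. We need three things. First, the whole Fourier series attached to $f$ must be $O(B)$, even for bounded $B$ (Section \ref{SecModel}). Second, $f$ must be imitated by a character of order $g$ whose values at large primes disturb neither $m(\chi)$ nor $S(t,\chi)$ (Section \ref{SecChar}). Third, the sum must be large at the given point $t$. We arrange this in Section \ref{SecLow} by changing $f$ on a set of primes with bounded reciprocal sum.

We write $\mb U$ for the closed unit disc, $\mu_g$ for the group of $g$th roots of unity, $e(\alpha):=e^{2\pi i\alpha}$, and $\|\alpha\|$ for the distance from $\alpha$ to $\mb Z$. The largest and least prime factors of $n$ are $P^+(n)$ and $P^-(n)$, with $P^+(1)=1$ and $P^-(1)=\infty$, and $d_k$ is the $k$-fold divisor function. For an arithmetic function $f$ we put $S(x,f):=\sum_{n\le x}f(n)$ and $F(s):=\sum_nf(n)n^{-s}$. \emph{Implied constants do not depend on $g$ unless this is indicated.} The Siegel--Walfisz theorem, Vinogradov's bound for exponential sums over primes, and the large sieve are used as in \cite[Chs.~22, 25, 27]{Dav}.

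\section{Relating Partial Sums to Dirichlet Series on the Real Axis}
We use Hal\'asz's theorem in the form given by Granville, Harper and Soundararajan.

\begin{lem}[{\cite[Theorem 1.1]{GHS}}]\label{HAL}
Let $j\in\{1,2\}$. Let $f$ be multiplicative, and suppose that the $n$th coefficient of $-F'/F$ is at most $j\Lambda(n)$ in absolute value for all $n$. Then for large $x$,
$$S(x,f)\ll\frac x{\log x}\int_{1/\log x}^1\max_{|v|\le(\log x)^j}\left|\frac{F(1+\sg+iv)}{1+\sg+iv}\right|\frac{d\sg}\sg+\frac{x(\log_2x)^j}{\log x}.$$
\end{lem}

If $f:\mb N\to\mb U$ is completely multiplicative, then Mertens' estimates give
\begin{equation}\label{EULER}
|F(1+\sg+iv)|\asymp\exp\Big(\Re\sum_{p\le e^{1/\sg}}\frac{f(p)}{p^{1+iv}}\Big)\qquad(0<\sg\le1,\ v\in\mb R).
\end{equation}
Suppose next that a function $h$ is bounded by $V$ and has total variation at most $V$ on each interval of length $1$. Partial summation from $\sum_{p\le e^w}1/p=\log w+c+O(w^{-2})$ shows that
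\begin{equation}\label{PNT}
\sum_{e^a<p\le e^b}\frac{h(\log p)}p=\int_a^bh(w)\frac{dw}w+O\Big(\frac Va\Big)\qquad(1\le a\le b).
\end{equation}
Define
$$\lambda(\vartheta):=\max_{z\in\mu_g}\Re(ze^{-i\vartheta}).$$
For $g\ge2$ this function is non-negative, $1$-Lipschitz and $2\pi$-periodic, with mean value $\frac g{2\pi}\int_{-\pi/g}^{\pi/g}\cos\vartheta\,d\vartheta=\kappa_g$. For $v\neq0$ the function $w\mapsto\lambda(vw)-\kappa_g$ has a primitive of size $O(1/|v|)$. Hence \eqref{PNT} yields
\begin{equation}\label{AVG}
\sum_{e^a<p\le e^b}\frac{\lambda(v\log p)}p=\kappa_g\log\frac ba+O(1)\qquad\text{for }b\ge a\ge\max\{|v|,1/|v|\}.
\end{equation}

\begin{prop}\label{KEY}
Let $g\ge2$ and $B\ge1$. Let $f:\mb N\to\mu_g\cup\{0\}$ be completely multiplicative, with $|F(1+\sg)|\le B$ for $0<\sg\le1$. Then $S(x,f)\ll x(B/\log x)^{\delta_g}$ for all $x\ge2$.
\end{prop}
\begin{proof}
We claim that for $0<\sg\le1$ and $v\in\mb R$,
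\begin{equation}\label{FBD}
F(1+\sg+iv)\ll(1+|v|)B^{\delta_g}\sg^{-\kappa_g}.
\end{equation}
We use \eqref{EULER} and the inequality $\Re(f(p)p^{-iv})\le\lambda(v\log p)$. If $|v|>1$, the primes $p\le e^{|v|}$ contribute a factor $O(|v|)$, and by \eqref{AVG} any remaining primes contribute a factor $O(\sg^{-\kappa_g})$.

If $|v|\le1$, put $\rho:=\max\{\sg,|v|\}$. Since $p^{-iv}=1+O(\rho\log p)$, the primes $p\le e^{1/\rho}$ contribute
$$\asymp|F(1+\rho)|\ll\min\{B,1/\rho\}\le B^{\delta_g}\rho^{-\kappa_g}.$$
There are further primes only when $\rho=|v|$, and by \eqref{AVG} they contribute $O((\rho/\sg)^{\kappa_g})$. This proves \eqref{FBD}.

We may assume that $x$ is large. As $\kappa_g\ge2/\pi$, Lemma \ref{HAL} gives
\[S(x,f)\ll\frac{xB^{\delta_g}}{\log x}\int_{1/\log x}^1\frac{d\sg}{\sg^{1+\kappa_g}}+\frac{x\log_2x}{\log x}\ll x\Big(\frac B{\log x}\Big)^{\delta_g}.\qedhere\]
\end{proof}

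For a function supported on friable integers, such a saving persists and combines with the usual decay. The iteration below is modelled on that of Hildebrand \cite{Hil}.

\begin{lem}\label{FRI}
Let $y$ be large, and let $f:\mb N\to\mb U$ be completely multiplicative with $f(p)=0$ for $p>y$. Put $b_k:=\sup_{x\ge y^k}|S(x,f)|/x$. Then $b_k\le2^kb_1/k!+y^{-1/2}$ for all integers $k\ge1$.
\end{lem}
\begin{proof}
Let $x\ge y^{k+1}$. We have
$$S(x,f)\log x=\sum_{d\le x}f(d)\Lambda(d)S(x/d,f)+\int_1^xS(v,f)\frac{dv}v.$$
The terms $d\le y$ contribute at most $b_kx(\log y+O(1))$ in absolute value. The non-zero terms with $d>y$ come from proper prime powers, and contribute $O(xy^{-1/2})$. The integral is bounded by $y^k+b_kx$. Thus $b_{k+1}\le(2b_k+y^{-1/2})/(k+1)$. This gives the claim for $k=2$, and then for all larger $k$ by induction.
\end{proof}

\section{Proof of Theorems \ref{MAIN} and \ref{HYB}}
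The parity of $\chi$ enters only through the next lemma.

\begin{lem}\label{LVAL}
Let $\chi$ be an odd primitive character. Then $m(\chi)\ge1/(2\pi)$, and $L(1+\sg,\chi)\ll m(\chi)$ for $0<\sg\le1$.
\end{lem}
\begin{proof}
For $n\ne0$, the $n$th Fourier coefficient of $\alpha\mapsto S(\alpha q,\chi)$ on $[0,1]$ is $G(\chi)\overline\chi(-n)/(2\pi in)$, where the Gauss sum $G(\chi)$ has modulus $\sqrt q$. Taking $n=1$ gives the first claim. Subtracting the mean value and convolving with the Poisson kernel, we find that
\begin{equation}\label{POIS}
\Big|\sum_{n\ne0}\frac{\overline\chi(n)}ne^{-|n|v}e(n\alpha)\Big|\le4\pi m(\chi)\qquad(v>0,\ \alpha\in\mb R).
\end{equation}
At $\alpha=0$ the terms $n$ and $-n$ are equal, since $\chi$ is odd. Hence $P(v):=\sum_{n\ge1}\chi(n)e^{-nv}/n$ satisfies $|P(v)|\le2\pi m(\chi)$. Also $P(v)\ll e^{-v}$ for $v\ge1$, so that
\[L(1+\sg,\chi)=\frac1{\Gamma(\sg)}\int_0^\infty P(v)v^{\sg-1}dv\ll\frac{m(\chi)}{\Gamma(1+\sg)}+1\ll m(\chi).\qedhere\]
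\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
By Lemma \ref{LVAL}, Proposition \ref{KEY} applies to $f=\chi$ with $B\asymp m(\chi)$.
\end{proof}

\begin{rem}
Inequality \eqref{POIS} holds for either parity. Let $\xi$ be primitive modulo $\ell$, with $\chi\xi$ odd and of order $g$. Summing the series in \eqref{POIS} at $\alpha=a/\ell$ against $\xi(a)$, we get $L(1+\sg,\chi\xi)\ll\sqrt\ell\,m(\chi)$ in the same way. Therefore $S(t,\chi\xi)\ll t(\sqrt\ell\,m(\chi)/\log t)^{\delta_g}$. So for even $\chi$ it is the odd twists that $m(\chi)$ controls, as in \cite{FrGo}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{HYB}]
Constants here may depend on $\theta$ and $\e$. By Theorem \ref{MAIN} we may assume that $\e<1-\theta$ and that $q$ is large. Put
$$\gamma:=1-\theta-\e/2,\qquad y:=(\log q)^{1/\gamma}.$$
For the same reason we may assume that $t>y$.

By the Borel--Carath\'eodory theorem, $\log L(s,\chi)\ll\log(q(2+|s|))$ for $\Re s\ge\theta+\e/4$. Let $1-\gamma\le\Re s\le2$ and $|\Im s|\le q$, and put $\nu:=\max\{0,1-\Re s\}$. Apply Perron's formula to $\log L(s+w,\chi)\,y^w/w$ on $\Re w=\nu+1/\log y$, truncated at height $y$, and move the contour to $\Re(s+w)=\theta+\e/4$. The truncation and the horizontal segments contribute $O(y^{\nu-1}\log q)$. The vertical segment contributes $O(y^{\nu+\theta+\e/4-1}\log q\log y)$. Since $\log q=y^\gamma$, we obtain
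\begin{equation}\label{SHORTEP}
\log L(s,\chi)=\sum_{2\le n\le y}\frac{\Lambda(n)\chi(n)}{n^s\log n}+O(y^{\nu-\e/5}).
\end{equation}

Suppose first that $u\le\sqrt{\log_2q}$, and let $f(n):=\chi(n)1_{P^+(n)\le y}$. By \eqref{SHORTEP} we have $L(s,\chi)=F(s)(1+O(y^{-\e/5}))$ for $\Re s=1+1/\log t$ and $|\Im s|\le t$. Perron's formula gives
$$S(t,\chi)=S(t,f)+O\big(t(\log t)^2y^{-\e/5}\big).$$
By \eqref{EULER} and Lemma \ref{LVAL},
$$|F(1+\sg)|\asymp|L(1+\max\{\sg,1/\log y\},\chi)|\ll m(\chi)\qquad(0<\sg\le1).$$
We apply Proposition \ref{KEY}, and then Lemma \ref{FRI} with $k=\lfloor\log t/\log y\rfloor=\lfloor\gamma u\rfloor$, to get
$$S(t,\chi)\ll t\,\frac{2^k}{k!}\Big(\frac{m(\chi)}{\log y}\Big)^{\delta_g}+t(\log t)^2y^{-\e/5}.$$
The first term is acceptable by Stirling's formula, since $\log t\le u\log y$. The second is acceptable since $u^u\log t=y^{o(1)}$ and $m(\chi)\gg1$.

Now suppose that $u>\sqrt{\log_2q}$, so that $\log t\le u^3$. Put $\eta:=\log u/\log y$. Then $\eta\le\gamma$, as $u\le\log q$. By convexity $n^\eta\le1+u\log n/\log y$ for $n\le y$. So \eqref{SHORTEP} gives
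$$\log|L(s,\chi)|\le\log_2y+O(u)\ll u\qquad(1-\eta\le\Re s\le2,\ |\Im s|\le t).$$
Perron's formula, truncated at height $t$ and shifted to $\Re s=1-\eta$, now yields
$$S(t,\chi)\ll t^{1-\eta}e^{O(u)}\log t\ll t\,u^{-\gamma u}e^{O(u)}.$$
This suffices, because $(m(\chi)/\log t)^{\delta_g}\gg u^{-3}$.
\end{proof}

\section{Extremal Multiplicative Functions}\label{SecModel}
For a completely multiplicative $f:\mb N\to\mb U$ and $Y\ge2$, define
$$\mc N^-(f;Y):=\sup_\alpha\Big|\sum_{P^+(n)\le Y}\frac{f(n)}n\cos(2\pi n\alpha)\Big|,$$
and define $\mc N^+(f;Y)$ likewise with the sine. These will stand in for $m(\chi)$ when $\chi$ is odd and even, respectively. They are stable under small changes in $f$.

\begin{lem}\label{PERT}
If $f_1,f_2:\mb N\to\mb U$ are completely multiplicative, then
$$\mc N^\pm(f_2;Y)\le\mc N^\pm(f_1;Y)\exp\Big(\sum_{p\le Y}\frac{|f_2(p)-f_1(p)|}{p-1}\Big).$$
\end{lem}
\begin{proof}
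We have $f_2=f_1\ast h$, where $h$ is multiplicative with $h(p^j)=f_2(p)^{j-1}(f_2(p)-f_1(p))$. The series for $f_2$ at $\alpha$ is the sum, over $d$ with $P^+(d)\le Y$, of $h(d)/d$ times the series for $f_1$ at $d\alpha$. Now bound $\sum|h(d)|/d$ by its Euler product.
\end{proof}

The next lemma bounds such series when $f(p)$ varies slowly with $p$. The bound of Montgomery and Vaughan \cite{MV} for general $f$ would by itself lose an unbounded term here. For the indicator function of the friable integers, series of this kind were studied by Fouvry and Tenenbaum \cite{FoTe}.

\begin{lem}\label{FOUR}
Let $h:[1,\infty)\to\mb U$ have total variation at most $10$ on every interval $[x,ex]$. Let $f$ be completely multiplicative with $f(p)=h(p)$. Then, uniformly in $N\geq 1$ and $\alpha$,
$$\sum_{n\le N}\frac{f(n)}n\cos(2\pi n\alpha)\ll\sup_{x\ge1}\Big|\sum_{n\le x}\frac{f(n)}n\Big|,\qquad\sum_{n\le N}\frac{f(n)}n\sin(2\pi n\alpha)\ll1.$$
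\end{lem}
\begin{proof}
The supremum is at least $1$, so errors $O(1)$ are acceptable. By continuity we may take $\alpha$ irrational. Split the sum into blocks $(x,2x]$ with $x$ a power of $2$, and discard the blocks with $x$ below a large constant.

For a given block put $R:=(\log x)^{20}$, and let $a/r$ be the last convergent of $\alpha$ with $r\le x/R$. Then $\beta:=\alpha-a/r$ satisfies $|\beta|<\min\{r^{-2},R/x\}$. Call the block \emph{major} if $r\le R$, and \emph{minor} otherwise. Let $c_r(n)$ denote Ramanujan's sum. We claim that for every interval $I\subset(x,2x]$,
\begin{align}
\sum_{n\in I}f(n)\Big(e(\pm an/r)-\frac{c_r(n)}{\phi(r)}\Big)&\ll\frac x{R(\log x)^2}&&\text{if the block is major,}\label{MAJ}\\
\sum_{n\in I}f(n)e(\pm n\alpha)&\ll\frac x{(\log x)^2}&&\text{if the block is minor.}\label{MIN}
\end{align}
Put $w:=\exp(\sqrt{\log x})$. There are $O(xw^{-1/2})$ integers $n\le2x$ with $P^+(n)\le w$, and we discard them. Write each remaining $n$ as $kp$ with $p=P^+(n)>w$. For fixed $k$ the prime $p$ runs over a subinterval of $(x/k,2x/k]$, on which the weight $f(p)=h(p)$ can be removed by partial summation.

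In a major block, $e(\pm akp/r)-c_r(kp)/\phi(r)$ has mean zero as $p$ runs over the reduced classes modulo $r$, and $r\le(\log w)^{40}$. By the Siegel--Walfisz theorem the sum over $p$ is $O(xk^{-1}(\log x)^{-23})$. Summing over $k$ proves \eqref{MAJ}.

In a minor block, consider first $k\le(\log x)^8$. Choose a reduced fraction $b/s$ with $s\le2x/R$ and $|k\alpha-b/s|\le R/(2sx)$. Then $\|ks\alpha\|\le1/(2r)$, whereas $\|n\alpha\|>1/(2r)$ for $1\le n\le r/2$. Hence $s>R/(2k)$. For $x/k\le v\le2x/k$, Vinogradov's bound gives
$$\sum_{p\le v}e(\pm pk\alpha)\ll\big(vs^{-1/2}+v^{4/5}+(vs)^{1/2}\big)(\log x)^4\ll\frac{x(\log x)^4}{\sqrt{kR}}.$$
These $k$ therefore contribute $O(x(\log x)^{-2})$.

Split the remaining $k$ into ranges $(D,2D]$ with $(\log x)^8\le D\le2x/w$, and let $\Sigma_D$ be the contribution of one range. Apply Cauchy--Schwarz in $p$ and extend the sum to all integers $p\le2x/D$. For given $k,k'$, the conditions $kp,k'p\in I$ and $p\ge P^+(kk')$ define an interval. Thus
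$$|\Sigma_D|^2\ll\frac xD\sum_{D<k,k'\le2D}\min\Big\{\frac xD,\frac1{\|(k-k')\alpha\|}\Big\}\ll x\Big(\frac Dr+1\Big)\Big(\frac xD+r\log r\Big)\ll\frac{x^2}{(\log x)^8}.$$
Summing over $D$ proves \eqref{MIN}.

Both $R$ and $x/R$ increase with $x$. So the integers $n\le N$ in the major blocks attached to a given convergent $a/r$ form an interval $J=J_{a/r}$. By \eqref{MAJ}, \eqref{MIN} and partial summation, each block gives an error $O((\log x)^{-2})$, and these errors are summable. Using $c_r(n)=\sum_{d\mid(r,n)}d\mu(r/d)$, we obtain
\begin{equation}\label{CONV}
\sum_{n\le N}\frac{f(n)}ne(\pm n\alpha)=\sum_{a/r}\frac1{\phi(r)}\sum_{d\mid r}\mu(r/d)f(d)\sum_{k:\,dk\in J}\frac{f(k)}ke(\pm kd\beta)+O(1).
\end{equation}

Consider the innermost sum for a non-empty $J$. Let $V:=\max J$ and $M:=1/(d|\beta|)$. Since $d\le(\log V)^{20}$ and $V|\beta|\le2(\log V)^{20}$, we have $V/M\le2(\log V)^{40}$. For $k\le M$ we replace the exponential by $1$, at a total cost of $O(1)$.

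For $k>M$ we use \cite[Corollary 1]{MV}: if $|\vartheta-b/s|\le s^{-2}$, $(b,s)=1$ and $2\le T\le s\le v/T$, then
$$\sum_{k\le v}f(k)e(k\vartheta)\ll\frac v{\log v}+\frac{v(\log T)^{3/2}}{\sqrt T}.$$
Take $\vartheta=\pm1/M$, $b=\pm1$, $s=\lfloor M\rfloor$ and $T=v/s$. We get the bound $O(v(v/M)^{-1/40})$ for $M\le v\le V$, this being trivial when $v<2s$. By partial summation the terms $k>M$ contribute $O(1)$.

Hence the innermost sum in \eqref{CONV} equals $\sum f(k)/k+O(1)$, where $k$ runs over an interval that does not depend on the sign $\pm$. The denominators of the convergents grow at least geometrically, so $\sum_{a/r}d_2(r)/\phi(r)\ll1$. Adding and subtracting the two cases of \eqref{CONV} proves the lemma.
\end{proof}

Let $H(\vartheta)$ be the element of $\mu_g$ nearest to $e^{i\vartheta}$; precisely, $H(\vartheta):=e(j/g)$ for $(2j-1)\pi/g\le\vartheta<(2j+1)\pi/g$. On each period of length $2\pi$, the function $H$ has mean zero and variation at most $2\pi$. Moreover $\Re(H(\vartheta)e^{-i\vartheta})=\lambda(\vartheta)$. For $B\ge1$ put $\tau:=1/B$, and let $f_B$ be the completely multiplicative function with
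$$f_B(p):=H(\tau\log p).$$

\begin{prop}\label{MODEL}
Let $g\ge2$ and $B\ge1$.

\noindent a) For $|v|\le\tau/2$ and $x\ge2$, we have $\exp\big(\Re\sum_{p\le x}f_B(p)p^{-1-iv}\big)\ll B$.

\noindent b) For $0<\sg\le\tau$, we have $\exp\big(\Re\sum_{p\le e^{1/\sg}}f_B(p)p^{-1-i\tau}\big)\gg B^{\delta_g}\sg^{-\kappa_g}$.

\noindent c) For $Y\ge2$, we have $\mc N^-(f_B;Y)\ll B$ and $\mc N^+(1;Y)\ll1$.
\end{prop}
\begin{proof}
a) The integral of $H(\tau w)e^{-ivw}$ over $[2\pi jB,2\pi(j+1)B]$ is $e(-jvB)I_0$, where
$$I_0=\int_0^{2\pi B}H(\tau w)(e^{-ivw}-1)\,dw\ll|v|B^2.$$
As $|vB|\le1/2$, summing the geometric series shows that the integral over any interval is $O(B)$. By \eqref{PNT} and integration by parts, the primes $p>e^B$ contribute $O(1)$ to the sum. The primes $p\le e^B$ contribute at most $\log B+O(1)$.

b) Since $\lambda(\vartheta)\ge1-|\vartheta|$, the primes $p\le e^B$ contribute $\log B+O(1)$. By \eqref{AVG} the others contribute $\kappa_g\log(1/(B\sg))+O(1)$.

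c) Let $f(n):=f_B(n)1_{P^+(n)\le Y}$. For $s=1+\sg+iv$ with $0<\sg\le1$, we have
$$\zeta(s)F(s)\ll(1+|v|)B/\sg.$$
Indeed, if $|v|\le\tau/2$ then $F(s)\ll B$ by a), and $\zeta(s)\ll1/\sg$. Otherwise $\zeta(s)\ll(1+|v|)B$ and $F(s)\ll1/\sg$. As in \cite{GrMa}, we apply Lemma \ref{HAL} with $j=2$ to $1\ast f$, and get
$$\sum_{n\le x}\frac{f(n)}n=\frac{S(x,1\ast f)}x+O(1)\ll B.$$
Now apply Lemma \ref{FOUR} with $h(x)=H(\tau\log x)1_{x\le Y}$, and let $N\to\infty$. For the second claim take $h(x)=1_{x\le Y}$.
\end{proof}

\section{Characters with Prescribed Values at Small Primes}\label{SecChar}
From now on $Q$ is large in terms of $g$, and
$$y:=\frac{\log Q}{\log_2Q},\qquad Y:=(\log Q)^{200}.$$
We first discard the primes above $Y$ by taking high moments, following the method of Bober, Goldmakher, Granville and Koukoulopoulos \cite{BGGK}.

\begin{lem}\label{TAIL}
All but $O(Q^{7/10})$ primitive characters with conductor in $[Q,2Q]$ satisfy
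\begin{equation}\label{GOOD}
m(\chi)\ll1+\mc N^\pm(\chi;Y),\qquad\text{where }\chi(-1)=\pm1.
\end{equation}
\end{lem}
\begin{proof}
Put $N:=Q^{3/5}$. Let $D=2^jY<N$ with $j\geq0$, let $D\le D'\le2D$ and $\beta\in[0,1]$, and set
$$T(\chi):=\sum_{\substack{D<b\le D'\\P^-(b)>Y}}\frac{\chi(b)e(b\beta)}b.$$
Let $k$ be the least integer with $D^k\ge Q^2$. Then $D^k\le Q^{2.6}$, $2^k=Q^{o(1)}$ and $k^2\le Y^{0.01}$. The large sieve and the inequality $d_k(n)^2\le d_{k^2}(n)$ give
$$\sum_\chi|T(\chi)|^{2k}\ll(2D)^k\sum_{\substack{n>D^k\\P^-(n)>Y}}\frac{d_k(n)^2}{n^2}\le2^kD^{0.01k}\prod_{p>Y}(1-p^{-1.01})^{-k^2}\ll2^kD^{0.01k}.$$
So $|T(\chi)|\le D^{-0.01}$ for all but $O(2^kD^{0.03k})=O(Q^{0.08})$ characters.

Apply this for every $D$, with $\beta$ on a grid of spacing $D^{-1.01}$ and $D'$ on a grid of spacing $D^{0.99}$. There are $O(N^{1.02})$ choices in all, and hence $O(Q^{7/10})$ exceptional characters. For every other character, $T(\chi)\ll D^{-0.01}$ for all $D$, $D'$ and $\beta$. Writing $n=ab$ with $P^+(a)\le Y<P^-(b)$, we deduce that, uniformly in $\alpha$,
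$$\sum_{\substack{n\le N\\P^+(n)>Y}}\frac{\chi(n)e(n\alpha)}n\ll Y^{-0.01}\sum_{P^+(a)\le Y}\frac1a\ll1.$$
By Rankin's trick, the sum of $1/n$ over $n>N$ with $P^+(n)\le Y$ is $\ll N^{-1/\log Y}\log Y\ll1$. Now \eqref{GOOD} follows from P\'olya's expansion (see \cite[Lemma 1]{MV}),
\[S(\alpha q,\chi)=\frac{G(\chi)}{2\pi i}\sum_{1\le|n|\le N}\frac{\overline\chi(n)}n(1-e(-n\alpha))+O\Big(1+\frac{q\log q}N\Big).\qedhere\]
\end{proof}

We obtain characters of order $g$ from power residue symbols, a standard device (compare \cite{GSPret,GoLa}). Let $K:=\mb Q(\mu_g)$, and let $\mc R$ be the group of non-zero rationals that are $g$th powers in $K$. If $n\in\mc R$ and $p\nmid g$, then $g$ divides the exponent of $p$ in $n$, because $p$ is unramified in $K$. Let $\mc G\subset\mb Q^\times$ be generated by $-1$ and the primes $p\le y$. Call a homomorphism $\omega:\mc G\to\mu_g$ \emph{admissible} if it is trivial on $\mc G\cap\mc R$.

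\begin{lem}\label{ADM}
Let $g$ be even. There are sets $C_p$, with $C_p=\mu_g$ if $p\nmid g$ and $C_p$ a coset of $\mu_{g/2}$ in $\mu_g$ if $p\mid g$, such that $\omega$ is admissible whenever $\omega(-1)=-1$ and $\omega(p)\in C_p$ for all $p\le y$.
\end{lem}
\begin{proof}
The roots of unity in $K$ are exactly $\mu_g$, so $-1\notin\mc R$. The finite group $\mc G/(\mc G\cap\mc R)$ has exponent dividing $g$. Hence there is an admissible $\omega_0$ with $\omega_0(-1)=-1$. For $p\mid g$ put $C_p:=\omega_0(p)\mu_{g/2}$.

Let $n=\beta^g\in\mc R$ with $\beta\in K$. Every conjugate of $\beta\overline\beta$ is a positive $g$th root of $n^2$, so $\beta\overline\beta\in\mb Q$. Thus $g/2$ divides the exponent of every prime in $n$. It follows that $\omega/\omega_0$ is trivial on $\mc G\cap\mc R$ for every $\omega$ as in the statement.
\end{proof}

With $\ell$ denoting a prime, set
$$\varrho(n):=\prod_{\substack{\ell\mid n\\\ell\equiv1\ (\mathrm{mod}\ g)}}\Big(1+\frac{\phi(g)}\ell\Big)^{-1},\qquad E(t,\omega):=\sum_{\substack{ac^g\le t\\P^+(a)\le y<P^-(c)}}\omega(a)\varrho(c).$$

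\begin{prop}\label{REAL}
Let $g\ge2$, $Q\ge Q_0(g)$ and $1\le t\le\exp(\sqrt{\log Q})$, and let $\omega$ be admissible. There is a primitive character $\chi$ of order $g$, with conductor in $[Q,2Q]$, which agrees with $\omega$ at $-1$ and at all $p\le y$, satisfies \eqref{GOOD}, and has
$$|S(t,\chi)|\ge|E(t,\omega)|-Q^{-1/10}.$$
\end{prop}
\begin{proof}
Constants in this proof may depend on $g$. Let $\mc F$ be the set of products $\chi=\prod_{\ell\mid q}\chi_\ell$, where $q=q_\chi$ is squarefree and each $\chi_\ell$ is a character modulo $\ell$ of exact order $g$. For $q>1$ these characters are primitive of order $g$.

Let $\ell\equiv1\pmod g$. As $\mathfrak l$ runs over the $\phi(g)$ primes of $K$ above $\ell$, the $g$th power residue symbol $(\cdot/\mathfrak l)_g$ runs over the possible $\chi_\ell$. So for an integer $n\ne0$,
$$\sum_{\chi\in\mc F}\frac{\chi(n)}{q_\chi^s}=\prod_{\substack{\ell\equiv1\ (\mathrm{mod}\ g)\\\ell\nmid n}}\Big(1+\ell^{-s}\sum_{\mathfrak l\mid\ell}\Big(\frac n{\mathfrak l}\Big)_g\Big).$$
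By class field theory, $\mathfrak l\mapsto(n/\mathfrak l)_g$ is a Hecke character attached to $K(n^{1/g})/K$. Its conductor has norm at most $(2|n|)^{O(1)}$, and it is principal exactly when $n\in\mc R$. Our series is its $L$-function, with the factors at primes dividing $gn$ removed, times an Euler product that is holomorphic and uniformly bounded in $\Re s\ge3/4$. For $n\in\mc R$ the residue at $s=1$ is $\varrho(n)$ times the residue for $n=1$, which is positive.

Fix a smooth function $W\ge0$, not identically zero, supported in $[1,2]$. Mellin inversion, a shift to $\Re s=3/4$ and the convexity bound give
\begin{equation}\label{ORTH}
\sum_{\chi\in\mc F}W(q_\chi/Q)\chi(n)=c_gQ\varrho(n)1_{n\in\mc R}+O\big(Q^{3/4}|n|^{O(1)}\big),\qquad c_g>0.
\end{equation}

Let $\mc F_\omega$ consist of those $\chi\in\mc F$ that agree with $\omega$ at $-1$ and at all $p\le y$. Its indicator function is
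$$\frac1{|\mc D|}\sum_{d\in\mc D}\chi(d)\overline\omega(d),\qquad\mc D:=\Big\{\pm\prod_{p\le y}p^{e_p}:1\le e_p\le g\Big\}.$$
Every $d\in\mc D$ has $|d|=Q^{o(1)}$ and has the same value $\varrho(d)=\varrho_0\ge2^{-\pi(y)}$.

Let $n=ab\le t$ with $P^+(a)\le y<P^-(b)$. Since $y\ge g$, we have $db\in\mc R$ if and only if $d\in\mc R$ and $b$ is a $g$th power. In that case $\omega(d)=1$. Hence \eqref{ORTH} yields
$$\sum_{\chi\in\mc F_\omega}W(q_\chi/Q)\chi(n)=Z\,\omega(a)\varrho(b)1_{b\text{ is a $g$th power}}+O(Q^{4/5}),$$
where $Z:=c_gQ\varrho_0|\mc D\cap\mc R|/|\mc D|$. As $\prod_{p\le y}p^g\in\mc D\cap\mc R$, we have $Z=Q^{1-o(1)}$.

The same formula holds after we remove the exceptional characters of Lemma \ref{TAIL}. Taking $n=1$, and then summing over $n\le t$, we see that the weighted average of $S(t,\chi)$ over the remaining characters is $E(t,\omega)+O(tQ^{-1/6})$. The claim follows.
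\end{proof}

\section{Proof of Theorems \ref{LOW} and \ref{SHARP}}\label{SecLow}
It is well known that the values at large primes can be chosen to make Hal\'asz's bound sharp (see \cite{GSDecay}). Here $t$ may be far larger than every prime that we control, so we use a multilinear version of that idea.

\begin{proof}[Proof of Theorem \ref{LOW} a)]
Put
$$\eta:=\frac\e{100},\qquad X:=\min\{t,y\},\qquad U:=\frac{\log t}{\log X},\qquad\sg:=\frac A{\eta\log X},$$
where $A\geq1$ is an absolute constant to be chosen. We may assume that $X$ is large in terms of $\e$, so that $\sg$ is small, and that $1\le U\le(1+\eta)u$. Since $B\le\log t$, we have $\min\{B,1/\sg\}/\log X\gg_\e B/\log t$. It is therefore enough to assume that $1\le B\le1/\sg$, and to find $\chi$ with $m(\chi)\ll B$ and
\begin{equation}\label{GOAL}
|S(t,\chi)|\gg_\e t(B/\log X)^{\delta_g}u^{-(1+\e)u}.
\end{equation}

Let $f$ be completely multiplicative, with $f(p)$ an element of $C_p$ nearest to $f_B(p)$. Then $f(p)=f_B(p)$ for $p\nmid g$, and $f(p)=f_B(p)+O(1/g)$ for $p\mid g$. Hence
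\begin{equation}\label{CLOSE}
\sum_p|f(p)-f_B(p)|\ll1.
\end{equation}
Put $s:=\sg+i\tau$, where $\tau=1/B$. By \eqref{EULER}, \eqref{CLOSE}, parts a) and b) of Proposition \ref{MODEL}, and Proposition \ref{KEY},
\begin{equation}\label{TWO}
S(v,f)\ll v(B/\log v)^{\delta_g}\quad(v\ge2),\qquad|F(1+s)|\gg B^{\delta_g}\sg^{-\kappa_g}.
\end{equation}

\emph{Step 1: choosing sets of primes.} Let $J:=\lceil2U\rceil$, so that $J\le\min\{4u,X^{2/3}\}$. The primes in $(X^{1-\eta},X]$ have reciprocal sum at least $\eta/2$, and each reciprocal is at most $\eta/(4J)$. So we can choose among them sets $\mc P_1,\dots,\mc P_J$, each lying to the left of the next, and each with reciprocal sum at least $\eta/(4J)$. Let $k\ge0$ be the largest index for which
$$x_1:=t\Big/\prod_{1\le j\le k}\min\mc P_j\ge X^{1/2}.$$
Then $k\le U/(1-\eta)<J$, and so $x_1<X^{3/2}$. Discard the sets with $j>k$. Put $x_0:=x_1^{3/5}X^{-3\eta}$, and define
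$$\mc P_0:=\{p:x_0<p\le x_1^{3/5}\},\qquad\mc P_{k+1}:=\{p:x_1^{2/5}<p\le x_1^{2/5}X^\eta\}.$$
The sets $\mc P_0,\dots,\mc P_{k+1}$ are disjoint, and their union $\mc P$ lies in $(X^{1/5},X]$.

Let $\mc B$ be the set of products $b=p_1\cdots p_{k+1}$ with $p_j\in\mc P_j$. The product of the ratios $\max\mc P_j/\min\mc P_j$ over $1\le j\le k$ is at most $X^\eta$. Thus
\begin{equation}\label{GEOM}
x_0X^\eta\le\frac tb\le x_0X^{3\eta}=x_1^{3/5}\quad(b\in\mc B),\qquad\sum_{b\in\mc B}\frac1b\gg_\e\Big(\frac\eta{4J}\Big)^k.
\end{equation}

\emph{Step 2: taking differences.} Consider the homomorphisms $\omega$ with $\omega(-1)=-1$, with $\omega(p)\in C_p$ for $p\in\mc P$, and with $\omega(p)=f(p)$ for all other $p\le y$. They are admissible by Lemma \ref{ADM}. Let $E^*$ be the largest value of $|E(t,\omega)|$ among them. For $w:\mc P\to\mb C$, define
$$\Phi(w):=\sum_{p_0\in\mc P_0}\cdots\sum_{p_{k+1}\in\mc P_{k+1}}w(p_0)\cdots w(p_{k+1})\,S\Big(\frac t{p_0\cdots p_{k+1}},f\Big).$$
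We claim that
\begin{equation}\label{POLAR}
|\Phi(w)|\le4^{k+2}E^*\qquad\text{for all }w:\mc P\to\mb U.
\end{equation}

Choose $z(p),z'(p)\in C_p$ for $p\in\mc P$. For $T\subset\{0,\dots,k+1\}$, let $\omega_T$ be the homomorphism as above that equals $z'$ on the sets $\mc P_j$ with $j\in T$, and $z$ on the other sets $\mc P_j$. In $\sum_T(-1)^{|T|}E(t,\omega_T)$, the term $n=ac^g$ cancels unless $n$ has a prime factor in every $\mc P_j$. In that case $n=p_0\cdots p_{k+1}n'$, where $n'<X^{3\eta}<X^{1/5}$ by \eqref{GEOM}. So $c=1$, the integer $n'$ has no prime factor in $\mc P$, and the factorization is unique. Therefore
$$\sum_T(-1)^{|T|}E(t,\omega_T)=\Phi(z-z').$$

This shows that $|\Phi(w)|\le2^{k+2}E^*$ when $w(p)\in C_p-C_p$ for all $p$. Each $p\in\mc P$ is odd, so $C_p$ is a coset of a non-trivial group of roots of unity. Hence $C_p-C_p$ contains a pair $\pm d_p$ with $|d_p|\ge1$. As $\Phi$ is affine in each $w(p)$, the same bound holds when each $w(p)$ lies on the segment $[-d_p,d_p]$. Any $w:\mc P\to\mb U$ equals $w'+iw''$ with $w',w''$ of this kind. Since $\Phi$ is linear in each of the $k+2$ restrictions $w|_{\mc P_j}$, we obtain \eqref{POLAR}.

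\emph{Step 3: evaluating $\Phi$.} Take
$$w(p):=\frac{p^s\log p}{X^\sg\log X}\quad(p\in\mc P_0),\qquad w(p):=p^{i\tau}\quad(p\in\mc P\setminus\mc P_0).$$
Let $b\in\mc B$ and $x:=t/b$. By \eqref{GEOM} and the prime number theorem,
\begin{align*}
\sum_{p\in\mc P_0}p^s(\log p)S(x/p,f)&=\sum_{n\le x/x_0}f(n)\Big(\int_{x_0}^{x/n}v^s\,dv+O\Big(\frac{x^{1+\sg}}{n\log X}\Big)\Big)\\
&=x^{1+s}\Big(\int_1^{x/x_0}\frac{S(v,f)}{v^{2+s}}\,dv+O(1)\Big).
\end{align*}
The last integral, extended to infinity, equals $F(1+s)/(1+s)$. Since $x/x_0\ge X^\eta=e^{A/\sg}$, the first bound in \eqref{TWO} shows that extending it costs
$$\ll B^{\delta_g}\int_{A/\sg}^\infty r^{-\delta_g}e^{-\sg r}\,dr\le e^{-A}B^{\delta_g}\sg^{-\kappa_g}.$$
Compare this with the second bound in \eqref{TWO}. If we fix $A$ large enough, and then take $X$ large in terms of $\e$, we get
$$\sum_{p\in\mc P_0}p^s(\log p)S(x/p,f)=x^{1+s}\frac{F(1+s)}{1+s}(1+\vartheta_b),\qquad|\vartheta_b|\le\tfrac12.$$
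The numbers $b^{i\tau}(t/b)^{1+s}=t^{1+i\tau}b^{-1}(t/b)^\sg$ all have the same argument, and $X^\sg=e^{A/\eta}$. Consequently
$$|\Phi(w)|\gg_\e\frac{t\,|F(1+s)|}{\log X}\sum_{b\in\mc B}\frac1b\gg_\e t\Big(\frac B{\log X}\Big)^{\delta_g}\Big(\frac\eta{4J}\Big)^k.$$
As $J\le4u$ and $k\le(1+3\eta)u$, it follows from \eqref{POLAR} that
\begin{equation}\label{ESTAR}
E^*\gg_\e t(B/\log X)^{\delta_g}u^{-(1+\e)u}.
\end{equation}

\emph{Step 4: passing to a character.} Apply Proposition \ref{REAL} to an $\omega$ attaining $E^*$. Since $u\le\sqrt{\log Q}$ we have $u^{2u}\le t$, so the right side of \eqref{ESTAR} is at least $1/\log Q$. The resulting odd character $\chi$ therefore satisfies \eqref{GOAL}.

For $p\le Y$ we have $\chi(p)=f(p)$ unless $p\in(X^{1/5},X]\cup(y,Y]$, and these primes have reciprocal sum $O(1)$. By \eqref{GOOD}, \eqref{CLOSE}, Lemma \ref{PERT} and Proposition \ref{MODEL} c),
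$$m(\chi)\ll1+\mc N^-(\chi;Y)\ll1+\mc N^-(f_B;Y)\ll B,$$
with absolute constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LOW} b)]
Apply Proposition \ref{REAL} to the trivial homomorphism. The resulting character is even, and $\chi(n)=1$ for $n\le y$. By \eqref{GOOD}, Lemma \ref{PERT} and Proposition \ref{MODEL} c), we have $m(\chi)\ll1+\mc N^+(1;Y)\ll1$.

Moreover $E(t,1)\ge\Psi(t,y)$, the number of $n\le t$ with $P^+(n)\le y$. Canfield, Erd\H os and Pomerance \cite[Theorem 3.1]{CEP} proved that
$$\Psi(x,x^{1/v})\ge x\exp\big(-v(\log v+\log_2v+O(1))\big)\qquad(x\ge1,\ v\ge3).$$
Taking $x=t$ and $v=\max\{3,\log t/\log y\}$ gives $\Psi(t,y)\gg_\e t\,u^{-(1+\e)u}$. The term $Q^{-1/10}$ is negligible as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SHARP}]
The upper bounds follow from Theorem \ref{MAIN} and the trivial estimate. For the lower bounds, apply Theorem \ref{LOW} with $\e=1$ and with $Q$ so large that $t\le\log Q/\log_2Q$; then $u=1$. Part a), with $\min\{B/C,\log t\}$ in place of $B$, gives the claim for $\Delta_g^-$. Part b) gives an even character with $m(\chi)\le C$ and $S(t,\chi)=\lfloor t\rfloor$.
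\end{proof}

\end{document}
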